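\documentclass[11pt,a4paper,twoside,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fp}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cone}{\mathcal{N}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSU}{\operatorname{PSU}}
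\newcommand{\Ub}{\overline{U}}

\begin{document}

\title[Cubic $n$-folds and large primes]{Smooth cubic $n$-folds with an
  automorphism of large prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Key words}: Cubic $n$-folds, primitive linear groups, Weil
  representation, Hermitian hypersurfaces.}

\begin{abstract}
  Let $X$ be a smooth complex cubic $n$-fold with an automorphism of
  prime order $p$. For $p>n+3$ we prove that $\aut(X)$ has a normal
  Sylow $p$-subgroup unless $X$ belongs to one of two explicit
  infinite series, whose automorphism groups we determine. We also
  list all $X$ with primitive automorphism group for $p>n+2$ and
  $n\geq5$. We construct the new examples by lifting the Fermat cubic
  from characteristic $2$. In particular, Adler's
  $\PSL_2(q)$-invariant cubic, which generalizes the Klein threefold,
  is smooth for every prime power $q\equiv3\bmod 8$, $q>3$. As an
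  application we find, for every prime $p\geq5$, the least dimension
  of a smooth cubic on which $\PSL_2(p)$ acts faithfully.
\end{abstract}

\maketitle

\section*{Introduction}

The automorphism group of a smooth cubic $n$-fold
$X\subset\PP^{n+1}$, $n\geq2$, is a finite group of projective
transformations \cite{MM}. These groups have been classified one
dimension at a time, see \cite{WY,LZ,YYZ,FWZ} for $n=3,4,5$. In
arbitrary dimension the largest ones are known \cite{EL,YYZ2}, and
Gonz\'alez-Aguilera and Liendo \cite{GL} found which primes can divide
$|\aut(X)|$. They also proved that a prime $p>2^n$ occurs only for the
Klein cubic $x_0^2x_1+\dots+x_{n+1}^2x_0=0$.

The Klein threefold has the simple automorphism group $\PSL_2(11)$
\cite{Ad78}, but in higher dimension the Klein cubics have only
monomial automorphisms \cite{GLMV}. This raises two questions. What
does an automorphism of large prime order say about the whole group
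$\aut(X)$? Which smooth cubics, like the Klein threefold, have a
primitive group containing such an automorphism?

Our main result answers the first question for all $n$ and all
$p>n+3$. Either $\aut(X)$ has a normal abelian Sylow $p$-subgroup, or
$X$ is defined by one of the forms
$$\Theta_p(x)+f(z)\quad (p\equiv3\bmod 8),\qquad
\Theta_p(x)+z_1Q_p(x)+f(z)\quad (p\equiv1\bmod 8).$$
Here $\Theta_p$ and $Q_p$ are the cubic and quadratic invariants of a
Weil representation of $\PSL_2(p)$, and $f$ is a cubic form in further
variables. Both series contain smooth cubics for every such $p$, and
$\PSL_2(p)$ is then a direct factor of $\aut(X)$. See
Theorem~\ref{large}.

Theorem~\ref{primitive} answers the second question for $n\geq5$ and
all $p>n+2$, that is, for all primes which cannot come from permuting
the coordinates. The list consists of the cubics $\Theta_p=0$ with
$p\equiv3\bmod8$, the Clebsch cubics, pencils attached to finite
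projective spaces, and the invariant cubics of an explicit set of
discrete series representations of $\PSL_2(p)$.

The form $\Theta_q$ was discovered by Adler, who also studied its
automorphisms \cite{Ad92,Ad98}. The case $q=11$ is the Klein
threefold, and the case $q=19$ is treated by Iliev and Roulleau
\cite{IR}. We know of no earlier proof of smoothness for infinitely
many $q$. Deciding smoothness is the main difficulty in the
classification, because a primitive group in our list has at most a
pencil of invariant cubics, however large $n$ is. In
Sections~\ref{two} and~\ref{constr} we overcome it by reduction modulo
$2$. These two sections do not use the classification of finite simple
groups. It enters in Section~\ref{class} through a theorem of Blau and
Zhang \cite{BZ}.

In Section~\ref{appl} we deduce the least $n$ for which $\PSL_2(p)$
acts faithfully on a smooth cubic $n$-fold. It is $(p-5)/2$,
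$(p-1)/2$, $p-3$ or $p-2$, according to the class of $p$ modulo $24$.

\section{Smooth cubic forms and reduction modulo two}\label{two}

In this section we give a necessary condition and a sufficient
condition for a finite linear group to preserve a smooth cubic form.

Let $V$ be the space of linear forms in $N=n+2$ variables over $\CC$.
We call $F\in S^3V$ \emph{smooth} if its partial derivatives have no
common non-trivial zero, and we write $\aut(F)$ for its stabilizer in
$\GL(V)$. The scalars in $\aut(F)$ form the group $\mu_3$ of cube
roots of unity. If $X=V(F)$ is smooth and $n\geq2$, then $\aut(F)$ is
finite and $\aut(X)=\aut(F)/\mu_3$ by \cite{MM}.

A linear group is \emph{primitive} if it is irreducible and does not
permute the summands of any non-trivial direct sum decomposition. By
Clifford theory, a normal subgroup of a primitive group acts by a
multiple of one irreducible representation. In particular, a normal
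abelian subgroup is scalar. We say that $\aut(X)$ is primitive if
$\aut(F)$ is.

The following standard lemma refines the argument used in \cite{GL}.

\begin{lemma}\label{eigen}
  Let $F$ be smooth and let $g\in\aut(F)$.
  \begin{enumerate}[$(i)$]
  \item If $g$ has order $2$, then $\tr(g)\geq0$.
  \item If $g$ has odd order, then $g$ and $g^{-2}$ have the same
    eigenvalues with the same multiplicities.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Diagonalize $g$ and let $n_\lambda$ be the number of variables of
  eigenvalue $\lambda$. Set all the other variables equal to zero.
  Then only the derivatives of $F$ with respect to variables of
  eigenvalue $\lambda^{-2}$ can survive. They have no common
  non-trivial zero, so $n_\lambda\leq n_{\lambda^{-2}}$. Taking
  $\lambda=-1$ gives $(i)$. If $g$ has odd order $m$, then
  $\lambda\mapsto\lambda^{-2}$ permutes the $m$-th roots of unity, so
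  all the inequalities are equalities.
\end{proof}

Fix an isomorphism $\CC\simeq\overline{\QQ}_2$. We denote by $\OO$ the
ring of integers of a sufficiently large finite extension of $\QQ_2$,
by $\pi$ a uniformizer, and by $k$ the residue field. A finite group
$G\subset\GL(V)$ preserves an $\OO$-lattice $\Lambda$ in $V$, and we
call $M=\Lambda/\pi\Lambda$ a \emph{reduction} of $V$. The squares of
the elements of $M$ form a submodule $M^{(2)}\subset S^2M$, with
quotient $\bigwedge^2M$.

\begin{definition}
  A cubic form in $S^3M$ is \emph{Hermitian} if it equals
  $\sum_ix_i^2y_i$ for two bases $(x_i)$ and $(y_i)$ of $M$.
\end{definition}

These forms are classical; see \cite{DD} for their role in the theory
of cubic surfaces.

\begin{lemma}\label{herm}\
  \begin{enumerate}[$(i)$]
  \item A Hermitian form is smooth. Hence so is every
    $F\in S^3\Lambda$ whose reduction is Hermitian.
  \item Suppose that $M$ is semisimple and that $\tr(g^{-2})=\tr(g)$
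    on $V$ for every $g\in G$ of odd order. Then $S^3M$ contains a
    $G$-invariant Hermitian form.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In characteristic $2$ the differential of $\sum x_i^2y_i$ is
  $\sum x_i^2dy_i$, which vanishes only at the origin. A non-trivial
  zero of $dF$ over $\overline{\QQ}_2$ could be scaled to be integral
  with non-zero reduction. This proves $(i)$.

  The Brauer characters of $M^*$ and $M^{(2)}$ are $\tr(g^{-1})$ and
  $\tr(g^2)$. Under the hypotheses of $(ii)$ these semisimple modules
  are therefore isomorphic. An isomorphism is an invariant tensor
  $\sum y_i\otimes x_i^2$, where $(x_i)$ and $(y_i)$ are bases. Its
  image in $S^3M$ is the required form.
\end{proof}

The trace condition in $(ii)$ holds in particular when the traces of
the elements of odd order are rational.

\begin{remark}
  By Lang's theorem a Hermitian form is equivalent over $\overline k$
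  to the Fermat form, whose stabilizer is the unitary group
  $\GU_N(2)$. Apply Lemma~\ref{eigen} and the proof of
  Lemma~\ref{herm}$(ii)$ to the semisimplification of $M$. For every
  smooth $F$ we obtain a homomorphism $\aut(F)\to\GU_N(2)$ whose
  kernel is a $2$-group. The odd part of $|\GU_N(2)|$ is
  $\prod_{\ell=1}^N|(-2)^\ell-1|$, which explains the congruences
  found in \cite{GL}.
\end{remark}

\section{Smooth cubics with an action of $\PSL_2$}\label{constr}

In this section we construct the new cubics which appear in the
classification. For the representations of $\SL_2(q)$ we refer to
\cite{Bo}.

\subsection*{The Weil representation}
Let $q>3$ be an odd prime power. Let $\chi$ be the quadratic character
of $\fp_q$, with $\chi(0)=0$, let $\psi$ be a non-trivial additive
character, and put $\gamma=\sum_t\chi(t)\psi(t)$, so that
$|\gamma|^2=q$. The Weil representation $W$ of $\SL_2(q)$ has a basis
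$x_a$, $a\in\fp_q$, on which generators of the group act by
$$u_b(x_a)=\psi(ba^2)x_a,\qquad h_t(x_a)=\chi(t)x_{ta},\qquad
w(x_a)=\pm\gamma^{-1}\sum_c\psi(2ac)x_c.$$
Here $b\in\fp_q$ and $t\in\fp_q^*$, and the sign is fixed.

Let $U_q$ be the summand of $W$ fixed by $h_{-1}$. We identify it with
the quotient of $W$ by the relations $x_{-a}=\chi(-1)x_a$. It is an
irreducible representation of $\PSL_2(q)$ of dimension
$(q+\chi(-1))/2$. There is exactly one other irreducible
representation of this dimension, and the diagonal outer automorphism
exchanges the two. We call them the Weil representations of
$\PSL_2(q)$.

We need Adler's invariant in a form which shows all its coefficients,
so we derive it. Give $\fp_q^3$ the standard scalar product, and let
$\cone$ be the set of non-zero isotropic vectors. Its image in
$\PP^2(\fp_q)$ is a conic with $q+1$ points. For pairwise
non-proportional $u,v,v'\in\cone$, the Gram determinant
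$2(u\cdot v)(v\cdot v')(v'\cdot u)$ is a non-zero square. Hence there
is a function $\eta:\cone\to\{\pm1\}$ such that
\begin{equation}\label{eta}
  \eta(tv)=\chi(t)\eta(v),\qquad
  \eta(u)\eta(v)=\chi(2u\cdot v)\quad\text{if }[u]\neq[v].
\end{equation}
We extend $\eta$ by zero, and we identify a function $\varphi$ on
$\fp_q^3$ with the tensor
$\sum_v\varphi(v)\,x_{v_1}\otimes x_{v_2}\otimes x_{v_3}$.

\begin{lemma}[Adler \cite{Ad92,Ad98}]\label{tensor}
  The invariants of $\SL_2(q)$ in $W^{\otimes3}$ are the multiples of
  $\eta$. This tensor lies in $U_q^{\otimes3}$. It is symmetric if
  $q\equiv1,3\bmod8$ and alternating otherwise.
\end{lemma}

\begin{proof}
  A function is invariant under all $u_b$ and $h_t$ if and only if it
  has the form $\varphi=\beta\eta$, with $\beta$ a function on the
  conic. Its Fourier transform is
  $$\widehat\varphi(u)=\sum_v\varphi(v)\psi(2u\cdot v)
  =\gamma\sum_{[v]}\beta([v])\,\eta(v)\chi(2u\cdot v).$$
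  For $u\in\cone$ this equals
  $\gamma\,\eta(u)\sum_{[v]\neq[u]}\beta([v])$, by \eqref{eta}. Thus
  $\widehat\eta=q\gamma\eta$ on $\cone$. Since $|q\gamma|^2=q^3$,
  Parseval's identity shows that $\widehat\eta$ vanishes outside
  $\cone$. So the line $\CC\eta$ is stable under the perfect group
  $\SL_2(q)$, and $\eta$ is invariant. Any other invariant also
  satisfies $\widehat\varphi=q\gamma\varphi$. This gives
  $(q+1)\beta([u])=\sum_{[v]}\beta([v])$, so $\beta$ is constant.

  Let $s_e$ be the reflection in a non-isotropic vector $e$. For
  $v\in\cone$ we have $v\cdot s_ev=-2(v\cdot e)^2/(e\cdot e)$. If
  $v\cdot e\neq0$, then \eqref{eta} gives
  $$\eta(s_ev)=\chi(-e\cdot e)\,\eta(v).$$
  This also holds if $v\cdot e=0$, because then $e^\perp$ is a
  hyperbolic plane and $-e\cdot e$ is a square. So changing the sign
  of one coordinate multiplies $\eta$ by $\chi(-1)$, and exchanging
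  two coordinates multiplies it by $\chi(-2)$.
\end{proof}

\begin{definition}\label{theta}
  Let $q\equiv1,3\bmod8$, let $r^2=-2$ in $\fp_q$, and let $R$ be a
  set of representatives of $\fp_q^*/\{\pm1\}$. Put
  \begin{gather*}
    K=\sum_{a\in R}\eta(a,a,ra)\,x_a^2x_{ra},\qquad
    E=\sum_{a^2+b^2+c^2=0}\eta(a,b,c)\,x_ax_bx_c,\\
    B=\sum_{b^2+c^2=0}\eta(0,b,c)\,x_bx_c.
  \end{gather*}
  The last two sums run over subsets of $R$ with three and two
  elements, respectively. The \emph{Adler form} is
  $$\Theta_q=K+\kappa\,(2E+x_0B),$$
  where $\kappa=3$ if $3$ divides $q$, and $\kappa=1$ otherwise.
\end{definition}

Counting permutations and sign changes, we see that the image of
$\eta$ in $S^3U_q$ is $(24/\kappa)\Theta_q$. So $\Theta_q$ spans the
invariant cubic forms. For $q=11$ we have $E=B=0$ and we recover the
Klein threefold. For $q=19$, with $R$ the set of non-zero squares, we
get up to sign
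$$\Theta_{19}=\sum_{a\in R}x_a^2x_{6a}
-2(x_1x_7x_{11}+x_4x_6x_9+x_5x_{16}x_{17}).$$

If $q\equiv3\bmod4$, no non-zero element of $S^2U_q$ is fixed by all
the $u_b$. If $q\equiv1\bmod4$ and $i^2=-1$, the line spanned by
$(1,i)$ in $\fp_q^2$ is its own orthogonal. Its characteristic
function is an eigenvector of the Fourier transform, and it gives the
invariant
$$Q_q=\sum_{a\in\fp_q}x_ax_{ia}=x_0^2+4\sum_{b^2+c^2=0}x_bx_c,$$
where the last sum is indexed as in $B$. Since $U_q$ is irreducible,
$Q_q$ spans the invariant quadratic forms.

\begin{theorem}\label{adler}\
  \begin{enumerate}[$(i)$]
  \item If $q\equiv3\bmod8$, then $\Theta_q$ is smooth.
  \item If $q\equiv1\bmod8$, then $\Theta_q$ is not smooth, but
    $\Theta_q+zQ_q+\lambda z^3$ is smooth for general
    $\lambda\in\CC$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Multiplication by $r$ permutes $\fp_q^*/\{\pm1\}$, so the reduction
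  of $K$ is Hermitian in the variables $x_a$, $a\in R$. In case $(i)$
  these are all the variables, and $\Theta_q\equiv K\bmod2$. So
  Lemma~\ref{herm} applies.

  In case $(ii)$ the form $\Theta_q$ has degree one in $x_0$, so it is
  singular at the corresponding coordinate point. By Bertini's
  theorem, a singular point of a general member of the pencil lies on
  $z=0$. It is then a common zero of $Q_q$ and $d\Theta_q$. Scale it
  to be integral over $\OO$ with non-zero reduction. Since
  $Q_q\equiv x_0^2\bmod2$, the coordinate $x_0$ vanishes at the
  reduced point. The derivatives $\partial\Theta_q/\partial x_a$,
  $a\in R$, then agree there with those of $K$. So the other
  coordinates vanish too, a contradiction.
\end{proof}

\subsection*{The discrete series}
For the rest of this section $p\geq5$ is prime and $G=\PSL_2(p)$. Let
$T\subset G$ be a non-split torus. It is cyclic of order $(p+1)/2$,
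has index two in its normalizer, and meets each of its other
conjugates trivially. Write $T=C\times T'$, where $|T'|$ is odd and
$m=|C|$ is a power of $2$. When $m>1$, let $\tau$ be the involution of
$C$.

Each character $\theta$ of $T$ with $\theta^2\neq1$ gives an
irreducible representation $V_\theta$ of dimension $p-1$. Its trace is
$-1$ on the elements of order $p$, is $-\theta(t)-\theta(t)^{-1}$ on
the conjugates of $t\in T\setminus\{1\}$, and is zero on the remaining
non-trivial elements. The $V_\theta$ and the two Weil representations
are all the non-trivial irreducible representations of $G$ of
dimension less than $p$. Writing $\rho_T$ for the regular
representation, we have
\begin{equation}\label{restr}
  V_\theta|_T=2\rho_T-\theta-\theta^{-1}.
\end{equation}

\begin{theorem}\label{discrete}
  There is a smooth $G$-invariant form in $S^3V_\theta$ if and only if
  $\theta$ has order $m$ or $3m$. In this case $(S^3V_\theta)^G$ has
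  dimension $1$ if $p\equiv1\bmod4$, and dimension $2$ if
  $p\equiv3\bmod4$.
\end{theorem}

We will lift an invariant Hermitian form without computing the lift.
The orders $3m$ and $m$ need different arguments, which are contained
in the next two lemmas.

\begin{lemma}\label{cohom}
  Let $\theta$ have order $3m$ and let $\Lambda\subset V_\theta$ be a
  $G$-stable lattice. Then its reduction $M$ is irreducible and
  $H^1(G,S^3\Lambda)=0$.
\end{lemma}

\begin{proof}
  Since $\theta$ is non-trivial on $T'$, the module $M$ is irreducible
  and belongs to a $2$-block with defect group $C$, see \cite{Bu} or
  \cite[Chapters 7 and 9]{Bo}. So $\Lambda$ and $M$ are relatively
  $C$-projective, and so is $\Lambda\otimes S^2\Lambda$. Restriction
  from $G$ to $C$ is therefore injective on the cohomology of
  $\Lambda\otimes S^2\Lambda$. As $3$ is a unit, $S^3\Lambda$ is a
  direct summand of this lattice. Hence it is enough to prove
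  \begin{equation}\label{vanish}
    H^1(C,\Lambda\otimes S^2\Lambda)=0,
  \end{equation}
  and we may assume that $m>1$.

  For a character $\lambda$ of $C$, let $\OO_\lambda\subset\OO C$ be
  the rank one lattice of $\lambda$-eigenvectors, and put
  $I_\lambda=\OO C/\OO_\lambda$. We claim that $\Lambda|_C$ is the
  direct sum of a free lattice and two lattices $I_\lambda$ with
  $\lambda(\tau)=-1$.

  Indeed, $M$ is a summand of $\Ind_T^GJ$ for some indecomposable
  $kT$-module $J$. By Mackey's formula, $M|_T$ has at most two
  non-projective indecomposable summands, and each of them is a single
  Jordan block for $C$. Decompose $\Lambda$ into isotypic components
  for $T'$. By \eqref{restr}, the components of the distinct
  characters $\theta|_{T'}$ and $\theta^{-1}|_{T'}$ have rank $2m-1$.
  So each of the two reduces to the sum of $kC$ and a Jordan block of
  size $m-1$, and all other components are free over $\OO C$. A free
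  summand of a reduction lifts to a free summand of the lattice. In
  our two components the complement is a quotient of $\OO C$ of rank
  $m-1$, by Nakayama's lemma. It is thus some $I_\lambda$, and
  \eqref{restr} gives $\lambda=\theta^{\pm1}|_C$. This proves the
  claim.

  Tate cohomology of $C$ has period two, and tensoring with
  $I_\lambda$ amounts to tensoring with $\OO_\lambda$ and shifting the
  degree by one. So \eqref{vanish} will follow from
  $$\widehat H^0(C,\OO_\lambda\otimes S^2\Lambda)=0
  \qquad\text{whenever }\lambda(\tau)=-1.$$
  By the claim, $S^2\Lambda$ is a direct sum of free lattices and of
  lattices $S^2(\OO C)$, $S^2I_\mu$ and $I_\mu\otimes I_\nu$, where
  $\mu(\tau)=\nu(\tau)=-1$. We check each type.

  The monomial basis shows that $S^2(\OO C)$ is the sum of a free
  lattice and $\Ind_{\langle\tau\rangle}^C\OO$. It contributes
  $\widehat H^0(\langle\tau\rangle,\OO_\lambda)=0$. The kernel of
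  $S^2(\OO C)\to S^2I_\mu$ is the free lattice $\OO_\mu\otimes\OO C$,
  so $S^2I_\mu$ contributes zero as well. Finally,
  $I_\mu\otimes I_\nu$ contributes
  $\widehat H^0(C,\OO_{\lambda\mu\nu})$, which vanishes because
  $\lambda\mu\nu(\tau)=-1$.
\end{proof}

\begin{lemma}\label{count}
  Let $p\equiv7\bmod8$ and let $\Ub$ be a reduction of $U_p$. Then
  $\Ub$ is absolutely irreducible, and
  $\dim S^3(\Ub\oplus\Ub^*)^G\leq2$.
\end{lemma}

\begin{proof}
  The Borel subgroup of $G$ has odd order and acts irreducibly on
  $U_p$, which gives the first assertion. The outer automorphism of
  $G$ exchanges $\Ub$ and $\Ub^*$. So it suffices to show that
  $\dim(S^2\Ub\otimes\Ub^*)^G\leq1$ and $(S^3\Ub)^G=0$.

  We reduce the formulas for $W$ modulo $\pi$. Both $\chi(t)$ and
  $\gamma$ become $1$, and $\Ub$ is the span of the vectors
  $y_a=x_a+x_{-a}$, $a\in\fp_p^*/\{\pm1\}$. The dual is obtained by
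  replacing $\psi$ with $\psi^{-1}$. An element of
  $\Ub\otimes\Ub\otimes\Ub$, or of $\Ub\otimes\Ub\otimes\Ub^*$, is
  then a function $\varphi:\fp_p^3\to k$ which vanishes wherever a
  coordinate is zero. If it is invariant, it comes from a function
  $\beta$ on the conic $v_1^2+v_2^2+v_3^2=0$, respectively
  $v_1^2+v_2^2-v_3^2=0$. For the corresponding scalar product,
  invariance under $w$ reads
  $$\varphi(u)=\sum_{[v]}\beta([v])\sum_{t\neq0}\psi(2t\,u\cdot v)
  =\sum_{[v]:\ u\cdot v\neq0}\beta([v]).$$
  Take for $u$ the pole of the chord through two distinct points $[v]$
  and $[v']$ of the conic. It is not isotropic, so $\varphi(u)=0$.
  Hence $\beta([v])+\beta([v'])$ is the sum of all values of $\beta$.
  As this holds for every pair, $\beta$ is constant.

  The second conic contains $(1:0:1)$, where $\beta$ vanishes. So
  $\Ub\otimes\Ub\otimes\Ub^*$ has no invariants, and neither has its
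  submodule $\bigwedge^2\Ub\otimes\Ub^*$. Therefore
  $(S^2\Ub\otimes\Ub^*)^G=(\Ub^{(2)}\otimes\Ub^*)^G$, and this has
  dimension at most one by Schur's lemma.

  Since $-2$ is not a square modulo $p$, a form in $S^3\Ub$ fixed by
  $u_1$ contains only square-free monomials. If it is $G$-invariant,
  its polarization is an invariant tensor with the same coefficients.
  So it is a multiple of
  $$P=\sum_{a^2+b^2+c^2=0}y_ay_by_c,$$
  the sum being over three-element subsets of $\fp_p^*/\{\pm1\}$. It
  remains to see that $wP\neq P$.

  Let $\iota$ exchange the first two coordinates. It acts freely on
  the first conic. Choose $v^0\in\cone$ and put $c=v^0_3$,
  $d=-v^0_1-v^0_2$ and $u=(c,c,d)$. Then $c,d\neq0$, because $-1$ and
  $-2$ are not squares. The line $u^\perp$ meets the conic exactly in
  the $\iota$-orbit of $[v^0]$. We have
  $wy_a=\sum_b(\psi(2ab)+\psi(-2ab))y_b$. So the coefficient of
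  $y_c^2y_d$ in $wP$ is
  $$\sum_{v\in\cone/\iota}\psi(2u\cdot v)=\frac{p+1}{2}-1=1
  \quad\text{in }k.$$
  (If $d=\pm c$, the sum is three times the coefficient, which is the
  same in $k$.) Since $y_c^2y_d$ is not square-free, $wP\neq P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{discrete}]
  Suppose that there is a smooth invariant form. By \eqref{restr} and
  Lemma~\ref{eigen}$(ii)$ we have $\theta^{-2}=\theta^{\pm1}$ on $T'$,
  so $\theta^3$ is trivial on $T'$. If $m>1$, then
  $\tr(\tau)=-2\theta(\tau)\geq0$, so $\theta$ is faithful on $C$.
  Hence $\theta$ has order $m$ or $3m$.

  Assume now that $\theta$ has one of these orders. The group $G$ has
  $p^2-1$ elements of order $p$, and $T$ has $|G|/(p+1)$ conjugates.
  Thus
  $$\dim(V_\theta^{\otimes3})^G=\frac{2(p-3)}{p+1}
  -\frac1{p+1}\sum_{1\neq t\in T}\big(\theta(t)+\theta(t)^{-1}\big)^3.$$
  This is $1$ if $m=1$, and $2$ if $m>1$. In the latter case a
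  transposition of two factors acts on $(V_\theta^{\otimes3})^G$ with
  trace
  $$\frac1{|G|}\sum_{g\in G}\tr(g)\tr(g^2)
  =\frac{4}{p+1}+\frac{2(p-1)}{p+1}=2.$$
  The first term comes from the elements of order $1$ or $p$ and the
  second from the involutions, while the other terms add up to zero.
  So $\dim(S^3V_\theta)^G=2$ if $m>1$, and it is at most $1$ if
  $m=1$.

  It remains to find a smooth invariant. The elements of odd order
  have rational trace. By Lemma~\ref{herm}, it is enough to find a
  lattice $\Lambda$ with semisimple reduction $M$ such that
  \begin{equation}\label{surj}
    (S^3\Lambda)^G\longrightarrow(S^3M)^G
  \end{equation}
  is surjective. If $\theta$ has order $3m$, every stable lattice
  works by Lemma~\ref{cohom}.

  If $\theta$ has order $m$, then $m\geq4$ and $p\equiv7\bmod8$. The
  characters of $V_\theta$ and $U_p\oplus U_p^*$ agree on the elements
  of odd order. So the reduction of a stable lattice $\Lambda_0$ has
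  the two composition factors $\Ub$ and $\Ub^*$. Let
  $\Lambda_1\subset\Lambda_0$ be the preimage of a simple submodule.
  After adjoining $\sqrt\pi$ to $\OO$, the lattice
  $\Lambda=\Lambda_1+\sqrt\pi\,\Lambda_0$ has reduction
  $M=\Ub\oplus\Ub^*$. Since $(S^3\Lambda)^G$ is saturated in
  $S^3\Lambda$ and has rank two, the image of \eqref{surj} has
  dimension two. By Lemma~\ref{count} the map is surjective.
\end{proof}

\section{Classification of cubics with a large prime}\label{class}

In this section we combine the previous results with the theory of
linear groups of small degree. We use two known theorems. The first is
due to Feit and Thompson \cite{FT}: a finite subgroup of $\GL_u(\CC)$
with $u<(p-1)/2$ has a normal Sylow $p$-subgroup. The second is due to
Blau and Zhang \cite{BZ}. We quote it from \cite[Theorem 2.1]{GHT},
keeping only the information we need.

\begin{theorem}\label{bz}
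  Let $p\geq7$ and let $H$ be a finite group generated by its
  $p$-elements. Assume that $H$ has a faithful absolutely irreducible
  representation in characteristic $p$ of dimension $u$, with $1<u<p$.
  Then one of the following holds.
  \begin{enumerate}[$(a)$]
  \item $u=p-1$ is a power of $2$, and $H$ is solvable or has a
    non-trivial normal $2$-subgroup.
  \item $u=p-1$ and $H$ is quasisimple. Moreover $p=7$, or $|Z(H)|$ is
    even, or $(H,p)$ is one of $(\SU_d(q),\frac{q^d+1}{q+1})$,
    $(3.J_3,19)$ and $(M_{11},11)$.
  \item $H$ is quasisimple, and $(H/Z(H),p)$ is one of $(A_p,p)$,
    $(\PSL_d(q),\frac{q^d-1}{q-1})$, $(M_{11},11)$, $(J_1,11)$ and
    $(M_{23},23)$.
  \item $H/Z(H)$ is a direct product of simple groups of Lie type in
    characteristic $p$.
  \end{enumerate}
\end{theorem}

We will also use two elementary facts about complex linear groups of
degree less than $p$. Their $p$-subgroups are abelian. If such a group
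is irreducible and generated by $p$-elements, then it is primitive,
since a $p$-element acts trivially on a set with fewer than $p$
elements.

The \emph{deleted permutation representation} of a subgroup of $S_p$
is the quotient of $\langle x_1,\dots,x_p\rangle$ by $\sum x_i$.

\begin{lemma}\label{groups}
  Let $p\geq7$ and let $L\subset\GL(U)$ be a finite irreducible
  complex linear group generated by $p$-elements, with no non-trivial
  normal $p$-subgroup. Assume that $1<\dim U<p$. If $\dim U=p-1$,
  assume also that $p\geq11$ and $-1\notin L$.
  \begin{enumerate}[$(i)$]
  \item The group $L$ is quasisimple and $\dim U\geq(p-1)/2$.
  \item Suppose that $|Z(L)|$ is odd. If $\dim U\geq p-2$, suppose
    also that $L$ fixes a smooth form in $S^3U$. Then either
    $L=\PSL_2(p)$, or $U$ is the deleted permutation representation of
    $A_p$, $M_{11}$, $M_{23}$ or $\PSL_d(q)$, acting naturally on $p$
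    points.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Reduce $U$ modulo $p$, and let $L_j$ be the images of $L$ on the
  composition factors of dimension greater than one. The other factors
  are trivial. The kernel of $L\to\prod L_j$ is a normal $p$-subgroup,
  so it is trivial. We apply Theorem~\ref{bz} to each $L_j$.

  In cases $(a)$ and $(b)$ we have $L=L_j$ and $\dim U=p-1$. The
  center of a normal $2$-subgroup of the primitive group $L$ is
  scalar. As $-1\notin L$, there is no such subgroup other than $1$.
  If $L$ were solvable, its Fitting subgroup would not be scalar. Then
  $L$ would have a non-abelian normal $\ell$-subgroup for some prime
  $\ell$, and $\ell$ would divide $\dim U$. This excludes $(a)$, and
  leaves only the three named pairs in $(b)$.

  So $L$ has a central subgroup of order prime to $p$ whose quotient
  is a subdirect product, hence a direct product, of non-abelian
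  simple groups of order divisible by $p$. As $L$ is generated by
  $p$-elements, it is perfect. It is therefore a central product of
  quasisimple groups, and $U$ is a tensor product of representations
  of these. Each factor has dimension at least $(p-1)/2$ by
  \cite{FT}. Since $(p-1)^2/4>p$, there is only one factor. This
  proves $(i)$.

  For $(ii)$ we go through the possible groups $L/Z(L)$. If it is of
  Lie type in characteristic $p$, it is $\PSL_2(p^a)$, because its
  Sylow $p$-subgroups are abelian. Then $(p^a-1)/2\leq\dim U<p$ gives
  $a=1$, and $L=\PSL_2(p)$ since $|Z(L)|$ is odd. If $p=7$, then
  $\dim U\leq5$. The groups $A_7$ and $3.A_7$ have no such
  representation, and $\PSL_3(2)\simeq\PSL_2(7)$.

  For $p\geq11$, the table below lists the non-trivial irreducible
  representations of dimension less than $p$ of the remaining groups
  and of their covers with center of odd order \cite{Atlas,TZ}. We
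  write $\Pi$ for the deleted permutation representation.

  \vspace{1ex}
  \begin{center}
    \begin{tabular}{|c|l|}
      \hline
      $L/Z(L)$ & representations \\
      \hline
      $A_p$, $M_{23}$ & $\Pi$ \\
      $\PSL_d(q)$, $d\geq3$ & $\Pi$ \\
      $\PSL_2(2^a)$ & $\Pi$; dimension $p-2$, trace $-1$ on involutions \\
      $M_{11}$ & $\Pi$; dimension $10$, trace $-2$ on involutions \\
      $J_3$ & dimension $18$, irrational trace on elements of order $5$ \\
      $J_1$ & none \\
      $\PSU_d(q)$ & the Weil representation of dimension $p-1$ \\
      \hline
    \end{tabular}
  \end{center}
  \vspace{1ex}

  All of them have dimension at least $p-2$, so Lemma~\ref{eigen}
  applies. Its first part excludes the two entries with negative
  trace. Its second part excludes $J_3$, because $-2$ generates
  $\fp_5^*$. In the last row $d\geq3$ is odd and the character is
  $$g\longmapsto-\frac1{q+1}\sum_{\delta^{q+1}=1}
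  (-q)^{\dim\ker(g-\delta)}.$$
  For $q$ even, its value at a transvection is $-(q^{d-1}+q)/(q+1)$.
  For $q$ odd, its value at $\operatorname{diag}(1,-1,\dots,-1)$ is
  $-(q^{d-1}-1)/(q+1)$. Both elements are involutions, so this row is
  excluded too.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{large}
  Let $X=V(F)$ be a smooth cubic $n$-fold, $n\geq2$, with an
  automorphism of prime order $p>n+3$. The Sylow $p$-subgroups of
  $\aut(X)$ are abelian. They fail to be normal if and only if, in
  suitable coordinates, $F$ is in the following list, where $f$ is a
  cubic form in $z_1,\dots,z_s$.
  \begin{description}
  \item[$\mathcal{A}_p$] $p\equiv3\bmod8$, \ $s\geq0$, \
    $n=\frac{p-5}2+s$,
    $$F=\Theta_p(x)+f(z),\qquad \aut(X)\simeq\PSL_2(p)\times\aut(f).$$
  \item[$\mathcal{B}_p$] $p\equiv1\bmod8$, \ $s\geq1$, \
    $n=\frac{p-3}2+s$,
    $$F=\Theta_p(x)+z_1Q_p(x)+f(z),\qquad
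    \aut(X)\simeq\PSL_2(p)\times\aut(f,z_1).$$
  \end{description}
  Here $\aut(f,z_1)$ is the stabilizer of $z_1$ in $\aut(f)$. For all
  $p$ and $s$ in the list, $F$ is smooth when $f$ is general.
\end{theorem}

\begin{proof}
  We have $p\geq7$ and $N\leq p-2$. In particular the Sylow
  $p$-subgroups are abelian, and they are normal in $\aut(X)$ if and
  only if they are normal in $\aut(F)$. Let $H\subset\aut(F)$ be the
  normal subgroup generated by the $p$-elements. If $H$ is abelian, it
  is a normal Sylow $p$-subgroup. Suppose that it is not, and let
  $U\subset V$ be an irreducible $H$-submodule of dimension $u>1$.

  For $g\in H$, the order of $\det(g|_U)$ is a power of $p$. Let
  $\delta(g)$ be its unique $u$-th root of $p$-power order, and let
  $L$ be the image of the homomorphism $g\mapsto\delta(g)^{-1}g|_U$. A
  normal $p$-subgroup of the primitive group $L$ is abelian, hence
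  scalar, hence trivial because $L\subset\SL(U)$. By
  Lemma~\ref{groups}$(i)$, $L$ is quasisimple and $u\geq(p-1)/2>N/2$.

  This bound holds for every constituent of dimension greater than
  one, so all other constituents of $V|_H$ have dimension one.
  Consequently $[H,H]$ acts trivially on them, and it acts on $U$ as
  $[L,L]=L$. We identify $L$ with the normal subgroup $[H,H]$ of
  $\aut(F)$. Then $V=U\oplus V^L$.

  A central involution of $L$ would have trace $N-2u<0$ on $V$. So
  $|Z(L)|$ is odd by Lemma~\ref{eigen}. If $u=p-2$, then $U=V$. Hence
  Lemma~\ref{groups}$(ii)$ applies. Since $u<p-1$, it gives
  $L=\PSL_2(p)$, and $U$ is a Weil representation. We choose the
  identification so that $U=U_p$. The eigenvalues other than $1$ of
  $u_1$ on $V$ are the $\psi(a^2)$, $a\neq0$. By
  Lemma~\ref{eigen}$(ii)$, $-2$ is a square modulo $p$. Thus
  $p\equiv1,3\bmod8$.

  Let $z_1,\dots,z_s$ be a basis of $V^L$. The invariants of $U_p$
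  found in Section~\ref{constr} give
  $$F=c\,\Theta_p(x)+\ell(z)Q_p(x)+f(z),$$
  where $\ell$ is linear and the middle term is absent for
  $p\equiv3\bmod8$. If $c=0$, then $X$ is singular along $z=0$ for
  $p\equiv3\bmod8$, and along $z=Q_p=0$ for $p\equiv1\bmod8$. So we
  may take $c=1$. If $p\equiv1\bmod8$, then $\Theta_p$ is not smooth.
  So $\ell\neq0$, and we may take $\ell=z_1$. Thus $F$ is in the list.

  The group $\aut(F)$ normalizes $L$ and preserves $U$. The outer
  automorphism of $L$ does not preserve the class of $U$, so $\aut(F)$
  is the direct product of $L$ and its centralizer. An element of the
  centralizer acts on $U$ by a scalar, which lies in $\mu_3$ because
  it fixes $\Theta_p$. Modulo $\mu_3$, the element has a unique
  representative acting trivially on $U$. This gives the formulas for
  $\aut(X)$.

  Conversely, a smooth form in the list is fixed by a copy of
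  $\PSL_2(p)$, so the Sylow $p$-subgroups are not normal. This copy
  lies in $[H,H]$ and hence equals $L$, so the formulas hold in the
  given coordinates. Finally, by Theorem~\ref{adler}, $F$ is smooth
  for $f=\lambda z_1^3+z_2^3+\dots+z_s^3$ with $\lambda$ general, and
  hence for general $f$.
\end{proof}

The hypothesis $p>n+3$ cannot be weakened, as the last three series in
the next theorem show.

\begin{theorem}\label{primitive}
  Let $X$ be a smooth cubic $n$-fold, $n\geq5$, with an automorphism
  of prime order $p>n+2$. Then $\aut(X)$ is primitive if and only if
  $X$ is isomorphic to a cubic in the following list.
  \begin{description}
  \item[Adler] $p=2n+5\equiv3\bmod8$, and $X=V(\Theta_p)$.
  \item[Clebsch] $p=n+3$, and $X$ is given by
    $\sum_{i=1}^px_i=\sum_{i=1}^px_i^3=0$.
  \item[Projective] $p=n+3=(q^d-1)/(q-1)$ with $q$ a prime power and
    $d\geq3$, the variables are indexed by $\PP^{d-1}(\fp_q)$, and $X$
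    is given by
    $$\sum_ax_a=\lambda\sum_ax_a^3+
    \mu\sum_{\{a,b,c\}\text{ collinear}}x_ax_bx_c=0,
    \qquad(\lambda:\mu)\in\PP^1.$$
  \item[Discrete series] $p=n+3$, and $X$ is given by a
    $\PSL_2(p)$-invariant form in $S^3V_\theta$. Here $\theta^2\neq1$,
    and $\theta$ has order $m$ or $3m$, where $m$ is the largest power
    of $2$ dividing $(p+1)/2$.
  \end{description}
  Each of these linear systems is a point or a pencil, and its general
  member is smooth.
\end{theorem}

\begin{proof}
  A singular point of the Clebsch cubic would have all $x_i^2$ equal
  and $\sum x_i=0$. This is impossible since $p$ is odd. The Clebsch
  cubic belongs to each projective pencil. Together with
  Theorems~\ref{adler} and~\ref{discrete}, this proves the last
  assertion. Every form in the list is fixed by an irreducible simple
  group of order divisible by $p$. Such a group is primitive because
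  $N<p$.

  Conversely, let $\aut(F)$ be primitive. Its normal abelian subgroups
  lie in $\mu_3$, so it has no non-trivial normal $p$-subgroup. If
  $p>n+3$, Theorem~\ref{large} applies, and irreducibility forces
  $s=0$. Thus $X=V(\Theta_p)$.

  Let $p=n+3$, so that $N=p-1$ and $p\geq11$. Let $L\subset\aut(F)$ be
  generated by the $p$-elements. Then $V|_L$ is a multiple of a
  faithful irreducible representation $U$. Moreover $Z(L)\subset\mu_3$,
  and $L$ has no non-trivial normal $p$-subgroup. By
  Lemma~\ref{groups}$(i)$, either $V=U$, or $V=U\otimes\CC^2$ and
  $\dim U=(p-1)/2$. In both cases Lemma~\ref{groups}$(ii)$ applies.

  If $V=U\otimes\CC^2$, then $L=\PSL_2(p)$ and $U$ is a Weil
  representation. As in the previous proof, $\aut(F)$ is the product
  of $L$ and its centralizer, which lies in $\GL_2(\CC)$. By
  Lemma~\ref{tensor}, $F$ is the tensor product of $\eta$ with a
  non-zero binary cubic form $b$; the tensor $\eta$ is symmetric
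  because $\bigwedge^3\CC^2=0$. The centralizer fixes $b$. Now $b$
  either has a repeated factor or is a sum of two cubes in a unique
  way. So the centralizer preserves a line or a pair of lines in
  $\CC^2$, which contradicts primitivity.

  Hence $V=U$. If $L=\PSL_2(p)$, then $V=V_\theta$ and
  Theorem~\ref{discrete} applies. Otherwise $V$ is a deleted
  permutation representation, and $F$ is the image of an invariant
  cubic form in $x_1,\dots,x_p$. The groups $A_p$, $M_{11}$, $M_{23}$
  and $\PSL_2(2^a)$ are $3$-transitive. For them this form is
  symmetric, and so it is a multiple of $\sum x_i^3$ modulo
  $\sum x_i$. For $d\geq3$ the group $\PSL_d(q)$ is $2$-transitive and
  has two orbits on three-element subsets, the collinear and the
  non-collinear ones. This gives the projective pencil.
\end{proof}

\begin{remark}
  The dimensions $n\leq4$ are covered by the known classifications.
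  For $p=n+3$ we have not classified the imprimitive groups, and we
  make no claim about primes $p\leq n+2$.
\end{remark}

\section{An application to actions of $\PSL_2(p)$}\label{appl}

By \cite{GL}, the least dimension of a smooth cubic with an
automorphism of prime order $p\geq5$ is governed by the order of $-2$
modulo $p$, which varies irregularly with $p$. For the simple group
$\PSL_2(p)$ there is a closed formula.

\begin{theorem}\label{least}
  Let $p\geq5$ be prime. The least $n\geq2$ such that $\PSL_2(p)$ acts
  faithfully on a smooth cubic $n$-fold is
  $$n(p)=
  \begin{cases}
    (p-5)/2 & \text{if } p\equiv3\bmod8,\\
    (p-1)/2 & \text{if } p\equiv1\bmod8,\\
    p-3 & \text{if } p\equiv7\bmod8\ \text{ or }\ p\equiv5\bmod24,\\
    p-2 & \text{if } p\equiv13\bmod24.
  \end{cases}$$
\end{theorem}

\begin{proof}
  A group containing $\PSL_2(p)$ has no normal Sylow $p$-subgroup. So
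  Theorem~\ref{large} gives the first two lines, and shows that
  $n(p)\geq p-3$ in the other cases. If $p\equiv7\bmod8$, the torus
  $T$ has a character of order $m\geq4$. If $p\equiv5\bmod24$, it has
  a character of order $3=3m$. Theorem~\ref{discrete} then gives the
  third line.

  Let $p\equiv13\bmod24$. The Schur multiplier of $\PSL_2(p)$ has
  order $2$, so an action on $V(F)$ lifts to $\aut(F)$. If $n=p-3$,
  then $V$ is either some $V_\theta$, or the sum of one Weil
  representation and a trivial representation. The first case is
  excluded by Theorem~\ref{discrete}, since $|T|$ is prime to $6$. The
  second is excluded by Lemma~\ref{eigen}$(ii)$, since $-2$ is not a
  square modulo $p$. Hence $n(p)\geq p-2$.

  For the opposite inequality, index variables by $\PP^1(\fp_p)$. On
  the hyperplane $\sum x_a=0$ consider the invariant forms
  $$F_0=\sum_ax_a^3,\qquad
  F_1=\sum_{\{a,b,c\}}\sigma(a,b,c)\,x_ax_bx_c,$$
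  where $\sigma(a,b,c)=\chi\big(\det(a,b)\det(b,c)\det(c,a)\big)$.
  This sign does not depend on the vectors representing $a,b,c$, and
  it is symmetric because $\chi(-1)=1$. For $a\neq b$ we have
  $\sum_c\sigma(a,b,c)=0$, as one sees by taking $a=0$ and $b=\infty$.

  A singular point of $V(F_0)$ has coordinates $-1$ on a set $Y$ with
  $(p+1)/2$ elements, and $1$ elsewhere. Write $x_a=1-2y_a$, where $y$
  is the characteristic function of $Y$. The terms of degree at most
  two in $y$ cancel, so the value of $F_1$ at this point is
  $$-8\sum_{\{a,b,c\}\subset Y}\sigma(a,b,c).$$
  Since $|Y|\equiv3\bmod4$, the sum has an odd number of terms and is
  not zero. So $V(F_0)$ is smooth along the base locus of the pencil
  $F_0+\lambda F_1$, and the same holds for a general member. By
  Bertini's theorem a general member is a smooth cubic of dimension
  $p-2$.
\end{proof}

The first values are as follows. Those for $p=5$ and $p=11$ are
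attained by the Clebsch surface and the Klein threefold.

\vspace{1ex}
\begin{center}
  \begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|}
    \hline
    $p$ & 5 & 7 & 11 & 13 & 17 & 19 & 23 & 29 & 31 & 37 & 41 & 43 \\
    \hline
    $n(p)$ & 2 & 4 & 3 & 11 & 8 & 7 & 20 & 26 & 28 & 35 & 20 & 19 \\
    \hline
  \end{tabular}
\end{center}
\vspace{1ex}

\end{document}
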